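\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Spin injection and current amplification in magnetic bipolar
transistors beyond low injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a magnetic bipolar transistor the current gain depends on spin. The
analytical theory of its amplification mode is extended here to arbitrary
injection level in the base, including electric drift and spin relaxation.
The spin dependence of the gain reduces to one quadratic equation. At low
injection, the giant magnetoamplification of a magnetic-base transistor
cannot exceed $2A/(1-A)$, where $A$ is the source polarization reaching the
junction. This limit is shown to disappear at finite collector current. For
a base splitting $2zk_BT$, the largest ratio of the gains for parallel and
antiparallel spins is $(A\sinh z+\sqrt{1+A^2\sinh^2z})^2$. It is reached at
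the spin-blockade current of the emitter. For $A=0.1$ and $z=3$ the ideal
effect rises from 22\% to 484\%. At the same current the ordinary
magnetoamplification changes sign. A sharp upper bound on the spin
polarization of the collector is proved for arbitrary doping and
magnetization profiles, and intrinsic spin injection is shown to pass
through a maximum as the current increases.
\end{abstract}
\maketitle

\section{Introduction}

A bipolar transistor with a spin-split conduction band converts spin into a
change of current gain. This device, the magnetic bipolar transistor (MBT),
was proposed by Fabian, \v{Z}uti\'c, and Das Sarma,\cite{FZD} and related
structures were analyzed by Flatt\'e et al.\cite{Flatte} and by Lebedeva and
Kuivalainen.\cite{LK} Prototypes have since been made with
InMnAs\cite{Rangaraju} and (Ga,Mn)As.\cite{JH}

The standard theory is that of Fabian and \v{Z}uti\'c.\cite{FZ} It predicts
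spin injection into the collector, a gain that grows with the magnetization
of the base (magnetoamplification), and a gain that depends on the relative
orientation of this magnetization and a source spin in the emitter (giant
magnetoamplification, GMA). If the base splitting is $2z_bk_BT$ and a source
polarization $A$ reaches the junction, the gains for parallel (P) and
antiparallel (AP) orientation are at best in the ratio
\begin{equation}\label{old}
\frac{\beta_{\rm P}}{\beta_{\rm AP}}
=\frac{1+A\tanh z_b}{1-A\tanh z_b}<\frac{1+A}{1-A}.
\end{equation}
A weak source thus gives a weak effect, however strong the magnet. The
theory was later extended to the saturation mode and to an equivalent
circuit,\cite{EM} and is reviewed in Ref.~\onlinecite{reviews}. To our
knowledge these and all other analytical treatments assume low injection.
Large biases were studied numerically for magnetic diodes, where spin
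extraction was found to grow and magnetoresistance to weaken.\cite{ZFD}

More is known about large currents in unipolar structures. Drift changes the
spin diffusion length,\cite{YF} and a ferromagnetic contact can strongly
polarize a semiconductor by extracting spin from it.\cite{BO} Pershin and
Di Ventra showed that extraction into a half-metal limits the current, an
effect they named spin blockade.\cite{PD} The limiting current is sensitive
to the alignment of two magnetic contacts.\cite{Khomitsky} Bias can also
enhance the sensitivity of a tunnel spin detector.\cite{detector}

Here we solve the amplification mode of the MBT with drift and spin
extraction included to all orders, for any spin splitting and any injection
level in the base. The main result is that Eq.~(\ref{old}) is replaced by the
sharp bound
\begin{equation}\label{new}
\frac{\beta_{\rm P}}{\beta_{\rm AP}}\le
\left(A\sinh z_b+\sqrt{1+A^2\sinh^2z_b}\right)^2 ,
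\end{equation}
the gains being compared at equal collector current. For a base without
recombination and spin relaxation, equality holds at a definite current. The
right side grows exponentially with $z_b$ for every $A>0$. We also find that
two trends of the low-injection theory reverse at large currents: a magnetic
base lowers the gain, and intrinsic spin injection decreases with current.

Section~\ref{model} defines the model and Sec.~\ref{theory} reduces it to an
algebraic equation. Spin injection is treated in Sec.~\ref{injection} and the
gain in Sec.~\ref{electrical}. The appendixes contain the analysis of the
differential equations.

\section{Model}\label{model}

Consider an {\it npn} transistor with emitter $-w_e<x<0$, base $0<x<w_b$, and
a collector of width $w_c$. Carriers are nondegenerate and holes, of density
$p$, are unpolarized. Electrons with spin $\lambda=\pm1$ have density
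$n_\lambda=n(1+\lambda\alpha)/2$, with $|\alpha|<1$. The conduction band is
split by $2zk_BT$, so the equilibrium polarization is $\alpha_0=\tanh z$. The
electron fluxes obey the equations of Ref.~\onlinecite{ZFD},
\begin{align}
J_\lambda&=-D\left[n_\lambda'-n_\lambda(\psi+\lambda z)'\right],\label{flux}\\
J_\lambda'&=-rp\,n_\lambda-\lambda n(\alpha-\alpha_0)/2T_1 .\label{cont}
\end{align}
Here $\psi$ is the electrostatic potential in units of $k_BT/q$, and $T_1$ is
the spin relaxation time. The diffusivity $D$ and the recombination
coefficient $r$ are spin independent. Thermal generation, which contributes
only leakage currents, is omitted.

We work in the amplification mode, in which $J=J_++J_-$ is positive
throughout. The polarization is held at $\alpha^{\rm source}$ at the emitter
contact and at its equilibrium value $\alpha_{0c}$ at the collector contact.
At an abrupt interface the fluxes and quasi-Fermi levels are continuous. In
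particular,
\begin{equation}\label{match}
J_\lambda\quad\text{and}\quad n_\lambda p\,e^{-\lambda z}/n_i^2
\quad\text{are continuous,}
\end{equation}
where $n_i$ is the intrinsic density without spin splitting.

We use two levels of description. In the {\it full model}, $\psi$ and $p$
follow from the Poisson and hole transport equations, with any doping profile
and no depletion approximation. Our statements about this model use only
Eqs.~(\ref{flux})--(\ref{match}), so they hold for each of its solutions.

Explicit functions of the collector current $j_c$ are obtained in the
{\it neutral-region model}. As in Ref.~\onlinecite{FZ}, it has three uniform
neutral regions, and each depletion layer acts as an interface obeying
Eq.~(\ref{match}). We take the effective widths as given, and the
reverse-biased collector junction absorbs all electrons, $n(w_b^-)=0$. The
gain is assumed large, so that $J=j_c/q$ is uniform and recombination enters
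the base current to first order. The longitudinal hole current in the base is
neglected. The electron densities in the emitter and collector equal the
donor densities $N_{de}$ and $N_{dc}$. This requires a hole density
$p_e\ll N_{de}$ in the emitter and a current below the onset of base
push-out.\cite{Kirk} Unlike Ref.~\onlinecite{FZ}, we keep the electric field
in all three regions and allow any ratio of $n$ to the acceptor density
$N_{ab}$ of the base.

\section{Theory}\label{theory}

As in the linear theory of spin injection,\cite{Rashba} it is convenient to
match the current polarization $\alpha_j=(J_+-J_-)/J$. Sums and differences
of Eqs.~(\ref{flux}) and (\ref{cont}) give $J'=-rnp$ and
\begin{gather}
Dn\left[\alpha'-(1-\alpha^2)z'\right]=J(\alpha-\alpha_j),\label{first}\\
J\alpha_j'=-rnp(\alpha-\alpha_j)-n(\alpha-\alpha_0)/T_1.\label{second}
\end{gather}
Let $z$ take the constant values $z_e$, $z_b$, $z_c$ in the three regions.
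Differentiating Eq.~(\ref{first}) and using Eq.~(\ref{second}), we find that
$\delta=\alpha-\alpha_0$ obeys
\begin{equation}\label{linear}
(Dn\delta')'-J\delta'=n\delta/T_1,\qquad \alpha_j=\alpha-Dn\delta'/J .
\end{equation}
For given $n$ and $J$ this is a linear equation at any bias.

The nonlinearity resides in the junction. Write $\alpha_e=\alpha(0^-)$ and
$\alpha_{be}=\alpha(0^+)$, label the densities in the same way, and put
\begin{equation}
a=\tanh(z_b-z_e),\qquad \sigma=\sqrt{1-a^2}.
\end{equation}
Equation~(\ref{match}) gives the junction relations of
Ref.~\onlinecite{pn}, in a form valid at any injection level:
\begin{gather}
\alpha_{be}=\frac{\alpha_e+a}{1+a\alpha_e},\label{mobius}\\
\frac{n_{be}p_{be}}{n_{ib}^2}=\eta\,\frac{n_ep_e}{n_{ie}^2},\qquad
\eta=\frac{1+a\alpha_e}{\sigma}.\label{eta}
\end{gather}
The factor $\eta$ is the magnetoamplification coefficient. The task is to
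find $\alpha_e$, which at large currents is no longer set by the source
alone.

Solving Eq.~(\ref{linear}) in the emitter and in the base
(Appendix~\ref{appA}) yields
\begin{gather}
(1-f)\,\alpha_e+f\,\alpha_j(0)=A,\label{emitter}\\
\alpha_j(0)=\alpha_{0b}+B(\alpha_{be}-\alpha_{0b}),\label{base}
\end{gather}
where $A=\alpha_{0e}+t(\alpha^{\rm source}-\alpha_{0e})$ and
\begin{equation}\label{ranges}
0<f<1,\qquad 0<t\le1,\qquad B\ge1 .
\end{equation}
The number $t$ is the surviving fraction of the source spin, and $B-1$
measures spin relaxation in the base. The weight $f$ decides what the emitter
imposes on the junction: the density polarization if $f\to0$, the current
polarization if $f\to1$.

Equations~(\ref{emitter}) and (\ref{base}) are exact in the neutral-region
model. In the full model Eq.~(\ref{emitter}) is exact, and Eq.~(\ref{base})
holds with an error below $2/(e^{\Phi_b}-1)$. Here $k_BT\,\Phi_b$ is the drop
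of the electron quasi-Fermi level between $0$ and $w_b$, which the reverse
bias of the collector makes large.

From Eqs.~(\ref{mobius}) and (\ref{eta}), $a\alpha_e=\sigma\eta-1$ and
$a\alpha_{be}=1-\sigma/\eta$. Inserting Eq.~(\ref{base}) into
Eq.~(\ref{emitter}) and multiplying by $a$, we obtain the central equation
\begin{gather}
(1-f)\,\eta-fB/\eta=\Lambda,\label{master}\\
\sigma\Lambda=aA+1-f-fB+f(B-1)\,a\alpha_{0b}.\label{Lambda}
\end{gather}
Its only positive root is
\begin{equation}\label{root}
\eta=\frac{\Lambda+\sqrt{\Lambda^2+4f(1-f)B}}{2(1-f)} .
\end{equation}
This root has $|\alpha_e|<1$. Indeed, by Eqs.~(\ref{mobius}) and
(\ref{base}), the left side of Eq.~(\ref{emitter}) increases with $\alpha_e$,
from at most $-1$ at $\alpha_e=-1$ to at least $1$ at $\alpha_e=1$, while
$|A|<1$.

In the full model $f$, $t$, and $B$ depend on the self-consistent carrier
profiles. In the neutral-region model they depend on the operating point only
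through $j_c$, and can be calculated (Appendix~\ref{appB}). Let
$L_s=\sqrt{DT_1}$ in each region, and define for the emitter
\begin{equation}
h=\frac{j_c}{2qDN_{de}},\qquad \kappa=\sqrt{h^2+L_{se}^{-2}} .
\end{equation}
Then
\begin{align}
f&=\frac{2h}{h+\kappa\coth\kappa w_e},\label{f}\\
t&=\frac{\kappa e^{hw_e}}{\kappa\cosh\kappa w_e+h\sinh\kappa w_e}.\label{t}
\end{align}
Since $\kappa/h$ and $\coth\kappa w_e$ decrease with $h$, the weight $f$
increases from 0 to 1 with the current.

The excess polarization at the collector edge is
\begin{equation}\label{coll}
\delta\alpha_c=f_c\left[\alpha_{0b}-\alpha_{0c}
+C(\alpha_{be}-\alpha_{0b})\right],
\end{equation}
where $f_c$ is Eq.~(\ref{f}) with the parameters of the collector. The base
coefficients $B$ and $C$ are given by the convergent series (\ref{series}).
With $\xi=w_b/L_{sb}$, they satisfy at every injection level
\begin{equation}\label{BC}
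\frac{\xi I_0(\xi)}{2I_1(\xi)}\le B\le\xi\coth\xi,\quad
\frac{\xi}{\sinh\xi}\le C\le\frac{\xi}{2I_1(\xi)},
\end{equation}
where $I_k$ are modified Bessel functions. For a thin base,
$B=1+O(\xi^2)$ and $C=1+O(\xi^2)$ uniformly in the current.

As $j_c\to0$ we have $f\to0$, $t\to1/\cosh(w_e/L_{se})$, and
$\eta\to(1+aA)/\sigma$. This is the coefficient found in
Ref.~\onlinecite{FZ}. Below we use the neutral-region model unless the full
model is named. All numbers quoted are evaluations of the closed formulas.

\section{Electrical spin injection}\label{injection}

\subsection{Source spin}

For small currents $f_c\propto j_c$, and Eq.~(\ref{coll}) reproduces the
exponential growth of $\delta\alpha_c$ with the base-emitter voltage. How far
can this growth continue? Reference~\onlinecite{FZ} asked whether the
collector polarization can exceed that of the source, and answered no for a
nonmagnetic transistor at low injection.

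The question can be settled in the full model, even for a graded
magnetization. Let $z(x)$ be piecewise smooth, equal to $z_e$ at the emitter
contact, and constant in the collector. Let $Z$ be the sum of all its
increases, continuous or abrupt, from emitter to collector. We prove in
Appendix~\ref{appA} that everywhere in the collector
\begin{equation}\label{ceiling}
\alpha\le\tanh\left[\max(\artanh\alpha^{\rm source},z_e)+Z\right].
\end{equation}
This holds for any doping, injection level, recombination, and spin
relaxation. Reversing the spin axis gives the corresponding lower bound. If
only the base is magnetic, the two bounds imply
\begin{equation}\label{ceiling2}
|\delta\alpha_c|\le\frac{|\alpha^{\rm source}|+|\alpha_{0b}|}
{1+|\alpha^{\rm source}\alpha_{0b}|}.
\end{equation}
In particular, a nonmagnetic transistor in the amplification mode never
increases the polarization.

The bound (\ref{ceiling2}) is sharp. Without spin relaxation, $t=B=C=1$ and
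\begin{equation}\label{lossless}
f=1-e^{-j_c/j_1},\qquad f_c=1-e^{-j_c/j_2},
\end{equation}
where $j_1=qDN_{de}/w_e$ and $j_2=qDN_{dc}/w_c$. A heavily doped emitter has
$j_1\gg j_2$. For $j_2\ll j_c\ll j_1$ we get $f\to0$ and $f_c\to1$, so
$\alpha_e\to\alpha^{\rm source}$ and $\delta\alpha_c\to\alpha_{be}$. By
Eq.~(\ref{mobius}), the bound is approached for parallel spins.

\subsection{Equilibrium spin}

Now let only the base be magnetic and remove the source, so that
$a=\alpha_{0b}$ and $A=0$. For $B=C=1$, Eqs.~(\ref{mobius}) and
(\ref{emitter}) give $fa\alpha_{be}^2-\alpha_{be}+(1-f)a=0$. The
intrinsically injected polarization is therefore
\begin{equation}\label{intrinsic}
\delta\alpha_c=\frac{2\alpha_{0b}\,f_c\,(1-f)}
{1+\sqrt{1-4f(1-f)\alpha_{0b}^2}} .
\end{equation}
It vanishes at both small and large currents. The improvement with bias
anticipated in Ref.~\onlinecite{FZ} thus lasts only up to an optimal current.
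Beyond it, drift prevents the electrons rejected by the base from diffusing
away. They accumulate at the junction until they cross it as often as the
favored ones.

The maximum can be close to the bound $|\alpha_{0b}|$. Without spin
relaxation, Eqs.~(\ref{lossless}) and (\ref{intrinsic}) give
\begin{equation}
\frac{\delta\alpha_c}{\alpha_{0b}}\ge f_c(1-f)
=\frac{\rho^{\,\rho}}{(1+\rho)^{1+\rho}},\qquad\rho=\frac{j_2}{j_1},
\end{equation}
at $j_c=j_2\ln(1+1/\rho)$. For $w_e=w_c$ and $N_{de}=100N_{dc}$ the ratio
exceeds 0.94.

Spin relaxation in the base leaves a residue at large currents. As $f\to1$,
Eq.~(\ref{emitter}) forces $\alpha_j(0)\to0$. Equations~(\ref{base}) and
(\ref{coll}) then give $\delta\alpha_c/\alpha_{0b}\simeq f_c(1-C/B)$, which
by Eq.~(\ref{BC}) is at most $1-1/\cosh\xi\le\xi^2/2$.

\section{Electrical characteristics}\label{electrical}

The base current consists of recombination in the base and hole injection
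into the emitter. At a given $j_c$ the density profile in the base does not
depend on spin. By Eq.~(\ref{eta}), the injected hole density $p_e$ is then
proportional to $1/\eta$. The gain $\beta=j_c/j_b$ is therefore given by
\begin{equation}\label{gain}
1/\beta=\alpha_T'(j_c)+\gamma_0'(j_c)/\eta ,
\end{equation}
where $\alpha_T'$ and $\gamma_0'$ are the two loss factors of the nonmagnetic
transistor at the same current, Eqs.~(\ref{aT}) and (\ref{g0}). They contain
the conventional high-injection reduction of the gain.\cite{Webster} All spin
effects are in $\eta$.

We compare gains at equal $j_c$, the usual way of specifying them. At low
injection $\beta$ is independent of bias and this choice is immaterial. In
the rest of this section the emitter is nonmagnetic and $z_b>0$. Then
$a=\alpha_{0b}$, $\sigma=1/\cosh z_b$, and
\begin{equation}\label{g}
\sigma\Lambda=g+aA,\qquad g=1-2f-f(B-1)\sigma^2 .
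\end{equation}

\subsection{Magnetoamplification effect: reversal of the sign}

Let $A=0$. The left side of Eq.~(\ref{master}) increases with $\eta$ and
equals $1-f-fB$ at $\eta=1$. Moreover,
\begin{equation*}
\Lambda-(1-f-fB)=(\sigma^{-1}-1)\left[1-2f+f(B-1)\sigma\right].
\end{equation*}
Hence magnetizing the base {\it lowers} the gain if and only if
\begin{equation}
f\left[2-(B-1)\sigma\right]>1 .
\end{equation}
For $B=1$, $\eta$ goes from the known value $\cosh z_b$ at $f=0$ to
$1/\cosh z_b$ at $f=1$. It passes through 1 at $f=1/2$ for every $z_b$. The
curves $\beta(j_c)$ taken at different magnetizations therefore all cross at
one current $j_*$.

By Eq.~(\ref{f}), $j_*$ is fixed by $\kappa\coth\kappa w_e=3h$, so that
\begin{equation}\label{jstar}
j_*\simeq\begin{cases}
qDN_{de}\ln2/w_e, & w_e\ll L_{se},\\
qN_{de}\sqrt{D/2T_1}, & w_e\gg L_{se}.
\end{cases}
\end{equation}
In the first case the ohmic voltage across the emitter is $(k_BT/q)\ln2$. The
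second expression is the spin-blockade current of Pershin and
Di Ventra.\cite{PD} For their half-metallic contact it is the largest
possible current. At finite splitting it can be exceeded, and it marks the
reversal of magnetoamplification.

\subsection{Giant magnetoamplification effect: the optimal current}

Now compare source polarizations $\pm|\alpha^{\rm source}|$, and let
$A=t|\alpha^{\rm source}|>0$. Write the two roots of Eq.~(\ref{master}) as
$\eta_{\rm P}=Ge^{\varphi}$ and $\eta_{\rm AP}=Ge^{-\varphi}$. By
Eq.~(\ref{gain}),
\begin{equation}\label{GMA}
1+GMA\equiv\frac{\beta_{\rm P}}{\beta_{\rm AP}}
=\frac{\alpha_T'+\gamma_0'/\eta_{\rm AP}}
{\alpha_T'+\gamma_0'/\eta_{\rm P}}\le e^{2\varphi}.
\end{equation}
Equality holds when base recombination is negligible, as is also assumed in
Eq.~(\ref{old}).

Put $X=(1-f)G$ and $Y=fB/G$. The two equations (\ref{master}) read
$Xe^{\pm\varphi}-Ye^{\mp\varphi}=(g\pm aA)/\sigma$. Their sum and difference
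give
\begin{align*}
(X-Y)\cosh\varphi&=g\cosh z_b,\\
(X+Y)\sinh\varphi&=A\sinh z_b .
\end{align*}
Since $(X+Y)^2-(X-Y)^2=4f(1-f)B$, we obtain
\begin{equation}\label{identity}
\frac{A^2\sinh^2z_b}{\sinh^2\varphi}
=g^2\,\frac{\cosh^2z_b}{\cosh^2\varphi}+4f(1-f)B .
\end{equation}
At $f=0$ this says $\tanh\varphi=A\tanh z_b$, which is Eq.~(\ref{old}).

To find the optimum, note that $\eta=\cosh z_b+\alpha_e\sinh z_b$ lies
strictly between $e^{-z_b}$ and $e^{z_b}$. Thus $\varphi<z_b$, and the right
side of Eq.~(\ref{identity}) is at least
\begin{multline}
g^2+4f(1-f)B=1+f^2(B-1)^2\sigma^4\\
+2f(B-1)\left[\sigma^2+2(1-f)a^2\right]\ge1 .
\end{multline}
It follows that
\begin{equation}\label{upper}
\sinh\varphi\le A\sinh z_b,
\end{equation}
with equality if and only if $B=1$ and $f=1/2$. Together with
Eq.~(\ref{GMA}) this proves Eq.~(\ref{new}), and shows that the optimal
current is $j_*$. For weak sources the optimum exceeds the low-injection
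effect, at the same $A$, by the factor $\cosh z_b$. Table~\ref{tab} compares
the two for $A=0.1$.

\begin{table}
\caption{GMA for $A=0.1$ and an ideal base ($B=1$, $\alpha_T'=0$).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$z_b$ & 1 & 2 & 3 & 4\\ \hline
Low injection, Eq.~(\ref{old}) & 16\% & 21\% & 22\% & 22\%\\
$j_c=j_*$, Eq.~(\ref{new}) & 26\% & 103\% & 484\% & 3080\%
\end{tabular}
\end{ruledtabular}
\end{table}

The exponential growth survives spin relaxation in the base. We have $g=1$ at
$j_c=0$ and $g\le0$ at $j_*$, so $g$ vanishes at some current $j_c\le j_*$.
There Eqs.~(\ref{identity}) and (\ref{BC}) give
\begin{equation}\label{lower}
\sinh\varphi=\frac{A\sinh z_b}{\sqrt{4f(1-f)B}}
\ge A\sinh z_b\sqrt{\frac{\tanh\xi}{\xi}} .
\end{equation}

Nor does the current need exponentially fine tuning. If $|1-2f|<A$ and $z_b$
is large, $\Lambda$ is large and has opposite signs for the two orientations.
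Equation~(\ref{root}) then gives
\begin{equation}
e^{2\varphi}\simeq\frac{A^2-(1-2f)^2}{f(1-f)B}\,\cosh^2z_b .
\end{equation}
This window has a simple meaning. By Eq.~(\ref{emitter}) and $\alpha_e>-1$,
the emitter can supply a fully polarized current only while $f<(1\pm A)/2$.
Between the two thresholds only the antiparallel state is blockaded. Part of
its current must cross the higher barrier, which takes a larger forward
voltage and injects more holes.

For illustration take the material parameters of Ref.~\onlinecite{FZ}:
$D=100$ cm$^2$/s, hole diffusivity $D_p=10$ cm$^2$/s, $T_1=10$ ns,
low-injection carrier lifetimes of 100 ns, and $n_{ie}=n_{ib}$. Choose
$N_{de}=10^{17}$ cm$^{-3}$, $N_{ab}=N_{dc}=10^{16}$ cm$^{-3}$, $w_e=5$
$\mu$m, and $w_b=0.5$ $\mu$m. Then $j_*\approx2.4$ kA/cm$^2$. At this current
$n_{be}\approx0.62N_{ab}$, $t\approx0.91$, $B-1<10^{-3}$,
$\gamma_0'\approx2.0\times10^{-3}$, and $\alpha_T'\approx1.5\times10^{-4}$.

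For $z_b=3$ and $|\alpha^{\rm source}|=0.1$ we find
$\eta_{\rm P}\approx1/\eta_{\rm AP}\approx2.26$. The gains are about 970 and
215, so $GMA\approx350\%$ with the losses included. The same device gives
less than 20\% at low injection. Here $p_e$ is at most about $0.02N_{de}$, as
the model requires. Since $p_e\propto1/\eta$, the condition $p_e\ll N_{de}$
limits the splitting up to which the formulas apply to any given device.

\section{Conclusions}

We have reduced the amplification mode of the MBT to the quadratic equation
(\ref{master}), whose zero-current limit is the established theory. The form
of this equation and the bound (\ref{ceiling}) on spin injection hold in the
full drift-diffusion model. The explicit current dependences and the optimum
(\ref{new}) hold in the neutral-region model. They do not cover degenerate
carriers, polarized holes, high injection in the emitter, or base push-out.

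The theory singles out one operating point, $j_*$, which for a thin base
depends on the emitter alone. There the gain without a source spin is
independent of the magnetization, while the response to a source spin reaches
its upper bound. The first property can be tested without injecting any spin,
by looking for a common crossing of the curves $\beta(j_c)$ at different spin
splittings.

\appendix

\section{Spin polarization in the full model}\label{appA}

In a region of constant $z$ put $\Phi(x)=\int_0^xJ\,dx/Dn$. Because
$J=-Dn(\ln n-\psi)'$, differences of $\Phi$ are drops of the electron
quasi-Fermi level in units of $k_BT$. Equation~(\ref{linear}) becomes
\begin{equation}\label{SL}
\left(Dne^{-\Phi}\delta'\right)'=ne^{-\Phi}\delta/T_1 .
\end{equation}
Integrating away from a point $x_0$ shows two things. (i) A nonzero solution
with $\delta(x_0)=0$ is strictly monotonic, and $|Dne^{-\Phi}\delta'|$ does
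not decrease away from $x_0$. (ii) A solution with $\delta(x_0)=1$ and
$\delta'(x_0)=0$ is nowhere less than 1. Recall also that $J$ is
nonincreasing.

{\it Emitter.} Let $u_1$ and $u_2$ solve Eq.~(\ref{SL}) with $u_1(-w_e)=0$,
$u_1(0)=1$, and $u_2(0)=1$, $u_2'(0)=0$. Define
\begin{equation}\label{ftdef}
f=\left.\frac{J}{Dnu_1'}\right|_{0^-},\qquad t=\frac1{u_2(-w_e)} .
\end{equation}
By (i) and (ii), $f>0$ and $0<t\le1$. The solution with the required end
values is $\delta=(A-\alpha_{0e})u_2+(\alpha_e-A)u_1$. Hence
$\alpha_j(0)=\alpha_e-(\alpha_e-A)/f$, which is Eq.~(\ref{emitter}). By (i)
and $J(x)\ge J(0)$, we have $u_1'\le e^{\Phi}\Phi'/f$. Integration over the
emitter gives $f\le1-e^{\Phi(-w_e)}<1$.

{\it Base.} Let $u_3$ and $u_4$ be the solutions with values $(1,0)$ and
$(0,1)$ at $x=(0,w_b)$. Then
\begin{equation}
\alpha_j(0)-\alpha_{0b}=B\,\delta(0^+)-\epsilon\,\delta(w_b^-),
\end{equation}
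where $B=1-Dnu_3'/J$ and $\epsilon=Dnu_4'/J$ are evaluated at $0^+$. By (i),
$B>1$ and $\epsilon>0$. By (i) and $J(x)\le J(0)$, we have
$u_4'\ge\epsilon e^{\Phi}\Phi'$. Integration gives
$\epsilon\le1/(e^{\Phi_b}-1)$, with $\Phi_b=\Phi(w_b)$. Since $|\delta|<2$,
Eq.~(\ref{base}) follows with the stated error.

{\it Proof of Eq.~(\ref{ceiling}).} Now allow $z$ to vary. Let $M(x)$ be the
right side of Eq.~(\ref{ceiling}) with $Z$ counted only up to $x$. Then $M$
is nondecreasing, $M\ge\alpha_0$, and $(\artanh M)'\ge z'$. We claim that
\begin{equation}
W\equiv\min(\alpha,\alpha_j)\le M
\end{equation}
everywhere. This is true at the emitter contact. It is preserved at an
interface, where $\alpha_j$ is continuous and $\artanh\alpha$ jumps by the
same amount as $z$.

Between interfaces $W$ is locally Lipschitz. Consider an interval on which
$W>M$. At almost every point one of two cases occurs. In the first,
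$W=\alpha\le\alpha_j$ and $W'=\alpha'$, and Eq.~(\ref{first}) gives
$(\artanh W)'\le z'$. In the second, $W=\alpha_j\le\alpha$ and
$W'=\alpha_j'$. Then $\alpha>M\ge\alpha_0$, and Eq.~(\ref{second}) gives
$W'\le0$. Thus $\artanh W-\artanh M$ cannot increase while it is positive. It
therefore never becomes positive, which proves the claim.

In the collector $\delta$ vanishes at the contact. Where $\delta\le0$ we have
$\alpha\le\alpha_{0c}\le M$. Where $\delta>0$, property (i) gives
$\delta'<0$, so $\alpha_j>\alpha$ and $\alpha=W\le M$. This proves
Eq.~(\ref{ceiling}).

\section{The neutral regions}\label{appB}

{\it Emitter and collector.} With uniform $n$ and $J$, Eq.~(\ref{linear}) is
the drift-diffusion equation\cite{YF} $\delta''-2h\delta'=\delta/L_s^2$. In
the emitter
\begin{align*}
u_1&=e^{hx}\sinh\kappa(x+w_e)/\sinh\kappa w_e,\\
u_2&=e^{hx}\left[\cosh\kappa x-(h/\kappa)\sinh\kappa x\right],
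\end{align*}
and Eq.~(\ref{ftdef}) gives Eqs.~(\ref{f}) and (\ref{t}). In the collector,
with its own $h$ and $\kappa$,
$\delta\propto e^{hx}\sinh\kappa(w_b+w_c-x)$. The second of
Eqs.~(\ref{linear}) then gives
\begin{equation}\label{colledge}
\delta\alpha_c=f_c\left[\alpha_j(w_b)-\alpha_{0c}\right].
\end{equation}

{\it Charge in the base.} This part is conventional.\cite{Webster} Put
$y=w_b-x$ and $\nu=n/N_{ab}$. Neutrality gives $p=N_{ab}(1+\nu)$, and zero
hole current gives $\psi'=-p'/p$. Hence $J=DN_{ab}\nu_y(1+2\nu)/(1+\nu)$, or
\begin{equation}\label{profile}
2\nu-\ln(1+\nu)=Jy/DN_{ab}.
\end{equation}
Let $\nu_b$ be the value at $y=w_b$. Dividing $\int rnp\,dy$ by $J$ gives
\begin{equation}\label{aT}
\alpha_T'=\frac{rDN_{ab}^3}{J^2}
\left(\frac{\nu_b^2}{2}+\frac{2\nu_b^3}{3}\right).
\end{equation}
Holes in the emitter have diffusion length $L_{pe}$, drift in the field
$\psi'=2h$, and vanish at the contact. Thus
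$p\propto e^{-hx}\sinh\kappa_p(x+w_e)$, with $\kappa_p^2=h^2+L_{pe}^{-2}$.
Their flux at the junction is $D_pp_e(h+\kappa_p\coth\kappa_pw_e)$. Taking
$p_e$ from Eq.~(\ref{eta}) yields Eq.~(\ref{gain}) with
\begin{equation}\label{g0}
\gamma_0'=\frac{n_{ie}^2}{n_{ib}^2}\,
\frac{D_pN_{ab}^2\nu_b(1+\nu_b)}{JN_{de}}\,(h+\kappa_p\coth\kappa_pw_e).
\end{equation}

{\it Spin in the base.} With the profile (\ref{profile}),
Eq.~(\ref{linear}) becomes
\begin{equation}\label{omega}
(\omega\delta_y)_y=\omega\delta/L_{sb}^2,\qquad\omega=\nu^2(1+\nu).
\end{equation}
One solution is $U=\sum_{m\ge0}U_m$, where $U_0=1$ and
\begin{equation}\label{series}
U_{m+1}(y)=\frac1{L_{sb}^2}\int_0^y\!dy_1\int_0^{y_1}\!dy_2\,
\frac{\omega(y_2)}{\omega(y_1)}\,U_m(y_2).
\end{equation}
Since $\omega$ increases, $U_m\le(y/L_{sb})^{2m}/(2m)!$ and the series
converges. The second solution, $U\int dy/\omega U^2$, diverges as $1/y$ and
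is excluded by $|\alpha|<1$. Thus $\delta\propto U$. Using
$\alpha_j=\alpha+Dn\delta_y/J$ at both ends of the base, together with
Eq.~(\ref{colledge}), we obtain Eqs.~(\ref{base}) and (\ref{coll}) with
\begin{equation}\label{BCdef}
B=1+\left.\frac{Dn}{J}\frac{U_y}{U}\right|_{y=w_b},\qquad
C=\frac1{U(w_b)} .
\end{equation}

It remains to prove Eq.~(\ref{BC}). The function $k=U_y/U\ge0$ satisfies
$k(0)=0$ and
\begin{gather}
k_y+k^2+d\,k/y=L_{sb}^{-2},\label{riccati}\\
d=\frac{y\omega_y}{\omega}
=\left[2-\frac{\ln(1+\nu)}{\nu}\right]\frac{2+3\nu}{1+2\nu}.
\end{gather}
The elementary inequalities
\begin{equation*}
\frac1{2+3\nu}\le\frac1{1+\nu}\le\frac{\ln(1+\nu)}{\nu}
\le\frac{2+\nu}{2+2\nu}\le\frac{2+2\nu}{2+3\nu}
\end{equation*}
show that $2\le d\le3$. If $k$ and $\tilde k$ solve Eq.~(\ref{riccati}) with
coefficients $d\le\tilde d$, then
\begin{equation*}
(k-\tilde k)_y+(k+\tilde k+d/y)(k-\tilde k)=(\tilde d-d)\tilde k/y\ge0 .
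\end{equation*}
Multiplying by the integrating factor and integrating from 0 gives
$k\ge\tilde k$. With $v=y/L_{sb}$, the constants $d=2$ and $d=3$ correspond
to $U=\sinh v/v$ and $U=2I_1(v)/v$. Therefore
\begin{equation}
I_2(v)/I_1(v)\le L_{sb}\,k\le\coth v-1/v .
\end{equation}
Integrating over the base gives the bounds on $C$. Equation~(\ref{profile})
implies $y/2\le Dn/J\le y$. Inserting this into Eq.~(\ref{BCdef}) and using
$I_2(\xi)=I_0(\xi)-2I_1(\xi)/\xi$ gives the bounds on $B$.

\end{document}
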